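# Cycle representatives with fluctuating weights: coarse-graining of driven networks that preserves current fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coarse-graining by cycle representatives reduces a driven Markov network while preserving its mean entropy production. The fluctuations, however, can be wrong by an arbitrary factor. We show that they are recovered, within a Markov model, if the cycle weights are allowed to fluctuate. For any network and any $d$ currents that account for its dissipation, we construct a model with the same thermodynamic forces. It reproduces all joint long-time cumulants up to order $k$ exactly, and the generating function of the large deviations to accuracy $\varepsilon$ on a prescribed window. The model has $O(k^d+\varepsilon^{-d/2})$ states and transitions, whatever the size and the time scales of the original. The number of transitions is optimal in $k$ and, up to a logarithm, in $\varepsilon$. Cycle affinities can be preserved as well, at the cost of a factor fixed by macroscopic data. For the entropy production alone, one cycle whose weight switches between $M$ values reproduces $2M-1$ cumulants.

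## 1. Introduction

Markov networks built from molecular simulations have many states, but usually only a few currents are of interest, such as a displacement, a fuel consumption and the dissipated heat. One would like to replace the network by a small one in which these currents have the same statistics. Away from equilibrium this is delicate. Entropy is produced in cycles [1], and removing states destroys cycles [2].

Knoch and Speck [3] solved this problem for the mean. They group cycles into communities and keep one representative of each, with a weight rescaled to carry the entropy production of its community. The method was later applied to periodically driven biomolecules [4].

Other Markovian reductions also preserve averages. Altaner and Vollmer [5] remove bridge states at fixed cycle topology and reproduce fluctuations approximately. Seiferth, Sollich and Klumpp [6] merge states while keeping the remaining stationary fluxes. The strongest result on fluctuations known to us is the decimation of Teza and Stella [7]. It preserves the long-time statistics of the entropy production exactly, but the eliminated states reappear as higher time derivatives, so the result is not a Markov model. Milestoning also introduces memory [8]. The compression theory of Ref. [9] concerns reversible chains. Inverse counting statistics [10] reconstructs a generator from cumulants, but does not guarantee that a small generator with positive rates exists.

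Here we prove that a small, thermodynamically consistent Markov model with the correct fluctuations always exists, and we determine how large it has to be. Section 2 explains the idea, and Section 3 collects the background and states the main result. Section 4 shows how fluctuating weights adjust the cumulants. Section 5 carries out the coarse-graining and shows that its size is optimal. We close with some critical remarks. Two technical steps are deferred to the Appendix.

## 2. Motivation and basic idea

In Ref. [3], preserving the entropy production is motivated by the uncertainty relation [11]: the original and the reduced model then obey the same lower bound on fluctuations. The fluctuations themselves can still be very different.

Consider a uniform ring with $n$ states and affinity $A$. Attach to each state a side state, which is entered and left with rate $\gamma$. If $\sigma$ is the mean entropy production rate, the conditional rate switches between $2\sigma$ and $0$ with correlation time $1/(2\gamma)$. The variance of the entropy production per unit time is therefore

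$$C=\sigma\frac An\coth\frac{A}{2n}+\frac{\sigma^2}{\gamma}.\tag{1}$$

The only non-trivial cycle is the ring. The algorithm of Ref. [3] thus deletes the side states and loses the second term, which can be arbitrarily large.

The lost term is due to fluctuations of the weight of the cycle, a form of dynamic disorder [12]. This suggests three steps.

1. Build a small network with the right mean currents and *too little* noise.
2. Let an internal variable, which dissipates nothing, modulate its cycle weights. This supplies the missing covariance and can produce any higher cumulants.
3. Add a few rarely visited cycles that account for the large deviations.

## 3. Background

### 3.1 Currents and their cumulants

A *network* is a finite connected graph with rates $w^i_j$ for the transitions $i\to j$, where $w^i_j>0$ implies $w^j_i>0$. Its stationary probabilities are $p_i$ and its fluxes are $\Phi^i_j=p_iw^i_j$. Every transition carries a transport $X^i_j=-X^j_i\in\mathbb R^d$. We assume local detailed balance,

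$$\ln(w^i_j/w^j_i)=F\cdot X^i_j+U_i-U_j,\tag{2}$$

with forces $F\in\mathbb R^d$ and some state function $U$. This can always be arranged by including the medium entropy among the currents.

A cycle $\alpha$ has transport $X_\alpha=\sum_{(i\to j)\in\alpha}X^i_j$ and affinity $A_\alpha=F\cdot X_\alpha$. We assume that the $X_\alpha$ span $\mathbb R^d$. This is no restriction, since a current that vanishes on all cycles stays bounded in time and can be dropped.

Let $X_t$ be the transport accumulated up to time $t$. The generating function

$$\lambda(z)=\lim_{t\to\infty}t^{-1}\ln\langle e^{z\cdot X_t}\rangle$$

is the dominant eigenvalue (the one with largest real part) of the tilted generator $W_z$. This matrix has off-diagonal entries $w^i_je^{z\cdot X^i_j}$ and diagonal entries $-\sum_jw^i_j$. The *cumulants* are the derivatives of $\lambda$ at $z=0$, and the large deviation function is its Legendre transform.

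We write $J=\nabla\lambda(0)$ for the mean currents and $C=\nabla^2\lambda(0)$ for their covariance. The network is assumed to be driven, $\sigma=F\cdot J>0$. We also use the shifted variables

$$\theta_0=F/2,\qquad \theta=z+\theta_0,\qquad \psi(\theta)=\lambda(\theta-\theta_0).$$

The fluctuation theorem [13] states that $\psi$ is even.

### 3.2 Bounds on fluctuations

We need the multidimensional uncertainty relation [11,14,15] in its strict form,

$$C\succ 2JJ^T/\sigma,\tag{3}$$

where $\succ$ means that the difference is positive definite. Strictness follows from a known argument, cf. Ref. [16], which we recall.

Fix $z\ne0$. Choose $h_i$ such that $\Delta^i_j=z\cdot X^i_j+h_j-h_i$ obeys $\sum_jw^i_j\Delta^i_j=z\cdot J$ for all $i$. Up to a bounded term, $z\cdot(X_t-Jt)$ is then a martingale with jumps $\Delta^i_j$, so

$$z\cdot Cz=\sum_{i<j}(\Phi^i_j+\Phi^j_i)(\Delta^i_j)^2,\qquad z\cdot J=\sum_{i<j}(\Phi^i_j-\Phi^j_i)\Delta^i_j .$$

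The first sum is positive because the cycle transports span $\mathbb R^d$. Equation (3) now follows from the Cauchy–Schwarz inequality and from $(a-b)^2/(a+b)<\frac12(a-b)\ln(a/b)$ for $a\neq b$.

We also use the parabolic bound $\lambda(z)\ge z\cdot J+(z\cdot J)^2/\sigma$, conjectured in Ref. [17] and proved in Ref. [14]. It can be moved to any point $\theta_*=z_*+\theta_0\neq0$ by a Doob transformation [18].

Let $g$ be the positive right eigenvector of $W_{z_*}$. The rates $w^i_je^{z_*\cdot X^i_j}g_j/g_i$ define a network with forces $2\theta_*$ and generating function $\psi(\theta_*+z)-\psi(\theta_*)$. Its covariance is positive definite, so $\psi$ is strictly convex. Its mean current $j=\nabla\psi(\theta_*)$ then satisfies $\theta_*\cdot j>0$, because $\psi$ is even. The parabolic bound for this network reads

$$\psi(\theta)\ge q_a(\theta)-c,\qquad q_a(\theta)\equiv(a\cdot\theta)^2-(a\cdot\theta_0)^2,\qquad a=\frac{j}{\sqrt{2\theta_*\cdot j}},\tag{4}$$

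where the constant $c$ is fixed by equality at $\theta_*$. Setting $\theta=\theta_0$ shows that $c\ge0$. For $\theta_*=\theta_0$ we have $c=0$ and $a=a_0\equiv J/\sqrt\sigma$. For diffusions, a related family of parabolas appears in Nadin's eigenvalue formula [19].

### 3.3 Main result

Fix a window $|\theta|\le R$ with $R\ge|\theta_0|$. Let $v=\max_{|\theta|\le R}|\nabla\psi(\theta)|$ be the largest current probed by this window. Hats denote coarse-grained quantities.

**Theorem 1.** *Let $k\ge3$, $0<\varepsilon\le1$, and*

$$N=(k+1)^d+(5/\sqrt\varepsilon)^d .$$

*For every driven network there is a network obeying (2) with the same forces, with at most $(2d+1)N$ states and at most $4d$ times as many transitions as states, such that*

- *(a) all joint cumulants of order at most $k$ are preserved exactly, including those of the entropy production;*
- *(b) $|\hat\psi(\theta)-\psi(\theta)|\le\varepsilon Rv$ for $|\theta|\le R$.*

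*Moreover, choose as representatives any $d$ cycles with linearly independent transports. If the factor $2d+1$ is replaced by $L^d$, one can require in addition that*

- *(c) every cycle of the reduced network has the transport and the affinity of an integer combination of the representatives, and hence of a closed path of the original network.*

*The integer $L$ depends only on $F,J,C,R,\varepsilon$ and the transports of the representatives. If (b) is not required, the second term of $N$ can be dropped.*

For the entropy production alone we have $d=1$ and $F=1$, and $R=1/2$ gives $v=\sigma$. By (a) and the fluctuation theorem, both $\psi$ and $\hat\psi$ have slopes $\pm\sigma$ at the ends of the window. Hence at most $3(k+1+5/\sqrt\varepsilon)$ states reproduce $k$ cumulants exactly, and the large deviation function on $[-\sigma,\sigma]$ to within $\varepsilon\sigma/2$.

## 4. Fluctuating cycle weights

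### 4.1 Modulating a base network

A *base network* is a network obeying (2) that contains $d$ cycles with independent transports and with positive net current on each of their edges. Let its mean currents be $J$ and its covariance $C_0$.

For a small vector $u$, write $u=\sum_\alpha t_\alpha X_\alpha$ in terms of these cycles. For each of their edges $i\to j$, multiply both $w^i_j$ and $w^j_i$ by

$$1+\frac{\sum_{\alpha\ni(i\to j)}t_\alpha}{\Phi^i_j-\Phi^j_i}.$$

This adds $t_\alpha$ to the weight of cycle $\alpha$, as in the rescaling step of Ref. [3]. The net currents change by a circulation. The stationary probabilities and all edge affinities therefore stay the same, and the mean currents become $J+u$. We denote the resulting tilted generator by $W_z[u]$.

Now let an internal variable $l$ evolve with an irreducible generator $\delta^2Q$ that obeys detailed balance with probabilities $\pi_l$. Its jumps carry no transport. While it equals $l$, the base network runs with the shift $\delta u_l$. The joint process is a network with stationary probabilities $p_i\pi_l$, and it obeys (2) with the same forces. We call it the *modulated network*.

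**Proposition.** *Let $k\geq3$, and let $\lambda$ be any real analytic function near $0$ with $\lambda(0)=0$, $\nabla\lambda(0)=J$ and $\nabla^2\lambda(0)=C\succ C_0$. There is an internal chain with $(k+1)^d$ states such that, for every sufficiently small $\delta>0$, suitable shifts $u_l$ give*

$$\hat\lambda(z)=\lambda(z)+O(|z|^{k+1}).$$

*These shifts stay bounded as $\delta\to0$. At these shifts, the map from $\mathbf u=(u_l)$ to the cumulants of orders $1,\dots,k$ has a surjective derivative.*

We prove this in the rest of the section. Write

$$\hat\lambda(\delta\zeta)=\delta\,\zeta\cdot J+\delta^2\nu(\delta,\zeta,\mathbf u).$$

Appendix A.1 shows that $\nu$ extends analytically to $\delta=0$, for $\zeta$ near $0$, with

$$\nu(0,\zeta,\mathbf u)=\tfrac12\zeta\cdot C_0\zeta+\Lambda_{\mathbf u}(\zeta).\tag{5}$$

Here $\Lambda_{\mathbf u}(\zeta)$ is the dominant eigenvalue of $Q+\operatorname{diag}(\zeta\cdot u_l)$.

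The target, $\nu_*(\delta,\zeta)=[\lambda(\delta\zeta)-\delta\,\zeta\cdot J]/\delta^2$, is also analytic and equals $\frac12\zeta\cdot C\zeta$ at $\delta=0$. On this scale every target is nearly Gaussian. We therefore need an internal chain that is exactly Gaussian up to order $k$, and whose cumulants can be moved in every direction.

### 4.2 The internal chain

Consider first a star with hub $0$ and leaves $l=1,\dots,k$. Set $x_0=0$ and

$$x_l=2\cos\frac{l\pi}{k+1},\qquad \omega_l=\frac2{k+1}\sin^2\frac{l\pi}{k+1}.$$

These are the Gauss nodes and weights of the semicircle distribution. Its orthonormal polynomials are the Chebyshev polynomials defined by $(1-xt+t^2)^{-1}=\sum_nP_n(x)t^n$, so

$$\sum_{l=1}^k\omega_lP_m(x_l)P_n(x_l)=\delta_{mn}\qquad\text{for } m+n\le2k-1.\tag{6}$$

Let the rate from the hub to leaf $l$ be $\beta_l=\omega_l(1+x_l^2)$, and let the return rate be $1$. The star is a tree, so its generator $Q_1$ obeys detailed balance.

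Let $\Lambda_1(t)$ be the dominant eigenvalue of $Q_1+t\operatorname{diag}(x_l)$. Its right eigenvector has components $g_0=1$ and $g_l=(1+\Lambda_1-tx_l)^{-1}$. The equation at the hub is

$$\Lambda_1=\sum_{l=1}^k\beta_l\left(\frac1{1+\Lambda_1-tx_l}-1\right).\tag{7}$$

Insert $\Lambda_1=t^2$ on the right. Since $1+x^2=2P_0(x)+P_2(x)$, Eq. (6) gives $t^2+O(t^{2k-2})$. The difference of the two sides of (7) has non-zero derivative in $\Lambda_1$ at the origin, and $2k-2\ge k+1$. Hence

$$\Lambda_1(t)=t^2+O(t^{k+1}).$$

For $Q$ we take $d$ independent copies of the star, with states $l=(l_1,\dots,l_d)$. Choose an invertible matrix $B$ with $BB^T=(C-C_0)/2$, and set $u^\circ_l=B(x_{l_1},\dots,x_{l_d})^T$. With $t=B^T\zeta$ we obtain

$$\Lambda_{\mathbf u^\circ}(\zeta)=\sum_{b=1}^d\Lambda_1(t_b)=\tfrac12\zeta\cdot(C-C_0)\zeta+O(|\zeta|^{k+1}).\tag{8}$$

### 4.3 Matching the cumulants

Under a variation $\dot u_l$ of the shifts, first-order perturbation theory gives

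$$\dot\Lambda(\zeta)=\sum_l(\zeta\cdot\dot u_l)\prod_{b=1}^d\rho_{l_b}(t_b).\tag{9}$$

Here $\rho_l(t)$ is the normalized product of the left and right eigenvectors of one star. By detailed balance it is proportional to $\beta_lg_l^2$ on the leaves. Thus

$$\rho_l(t)=\beta_l\,Z(t)\sum_{n\ge0}(n+1)\,x_l^n\left(\frac{t}{1+\Lambda_1(t)}\right)^n,$$

with an analytic factor $Z$ that is common to all leaves and has $Z(0)>0$.

The $k$ nodes are distinct, so the Vandermonde matrix $(x_l^n)$ with $0\le n<k$ is invertible. Linear combinations of $\rho_1,\dots,\rho_k$ therefore realize every Taylor polynomial of degree less than $k$. It follows that (9) realizes, up to terms $O(|\zeta|^{k+1})$, every polynomial in $\zeta$ of degree at most $k$ without constant term.

Now regard the Taylor coefficients of $\nu-\nu_*$ of orders $1,\dots,k$ as a function of $(\delta,\mathbf u)$. By (5) and (8), this function vanishes at $(0,\mathbf u^\circ)$. We have just shown that its derivative in $\mathbf u$ is surjective there. The implicit function theorem provides zeros $\mathbf u(\delta)\to\mathbf u^\circ$, at which the derivative is still surjective. All rates are positive for small $\delta$, because $\delta\,\mathbf u(\delta)\to0$. This proves the Proposition. ∎

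The Proposition can be applied directly to the coarse-grained model of Ref. [3], whenever that model underestimates the variance of the entropy production. The correction retains its states, its probabilities and all its edge affinities. The next section constructs a base network that works in every case and has bounded size.

## 5. Coarse graining

### 5.1 Cycle representatives and the base network

We rescale the currents so that $R=1$.

Let $H$ be a finite abelian group and $e\in H$ an element with $e\neq-e$. A *walk with step $y$* jumps by $\pm e$, with transport $\pm y$ and rates $\kappa\exp(\pm\theta_0\cdot y)$. It obeys (2). The constant vector is an eigenvector of its tilted generator, with dominant eigenvalue

$$\kappa\,G_y(\theta),\qquad G_y(\theta)\equiv2\cosh(\theta\cdot y)-2\cosh(\theta_0\cdot y).\tag{10}$$

This does not depend on $H$ or $e$. If $\theta_0\cdot y>0$, the choice $\kappa=\varphi/[2\sinh(\theta_0\cdot y)]$ gives the mean current $\varphi y$.

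Choose linearly independent vectors $J_1,\dots,J_d$ that are close to $J$ and have average $J$. On $H=\mathbb Z_{2d+1}$, superpose $d$ walks with

$$e_b=b,\qquad y_b=\tau J_b,\qquad\varphi_b=1/(d\tau),\qquad b=1,\dots,d .$$

The mean current is exactly $J$. Repeating the step $b$ until it returns gives a cycle with positive net current and transport parallel to $y_b$, so this is a base network.

As $\tau\to0$, its generating function $\psi_0$ tends to

$$\frac1d\sum_{b=1}^d\frac{(\theta\cdot J_b)^2-(\theta_0\cdot J_b)^2}{2\theta_0\cdot J_b},$$

which in turn tends to $q_{a_0}(\theta)$ as $J_b\to J$. Both limits are uniform on bounded sets, together with all derivatives. The Hessian of $q_{a_0}$ is $2JJ^T/\sigma$. By (3), (4) and $|J|\le v$, we can therefore arrange that

$$C_0\prec C,\qquad \psi_0<q_{a_0}+\varepsilon|J|/4\le\psi+\varepsilon v/4\quad\text{for }|\theta|\le1.\tag{11}$$

The Proposition now gives part (a) of Theorem 1 with $(2d+1)(k+1)^d$ states.

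To obtain (c) we use a different group. Let $\Gamma$ be the lattice generated by the transports of the representatives. Let $\ell$ be a sufficiently small numerical multiple of $\sqrt\varepsilon$, to be fixed in Section 5.2. For (c), also require $\ell$ to be at most one eighth of the length of the shortest non-zero vector of $\Gamma$. Take $\tau$ so small that $\sum_b|y_b|<\ell^3$.

Move each $y_b$ to a nearest point of $\Gamma/L$, and solve $\sum_b\varphi_by_b=J$ for the weights. All conditions imposed so far are open, so they persist for large $L$. How large $L$ must be depends only on the data listed in Theorem 1.

Let $Y$ be the lattice generated by the $y_b$. Take $H=Y/(Y\cap\Gamma)$, and let $e_b$ be the class of $y_b$. This group has at most $L^d$ elements and is generated by the $e_b$. The elements $\pm e_b$ are distinct because the steps are short compared with the vectors of $\Gamma$. A path returns to its starting point in $H$ only if its transport lies in $\Gamma$, which is property (c).

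Part (a) used nothing about the original network except its cumulants and inequality (3). We have thus also proved a converse of the uncertainty relation.

**Corollary.** *Fix $F\ne0$. A list of joint cumulants up to any finite order $k\geq2$ belongs to a driven network with forces $F$ if and only if $F\cdot J>0$ and $C\succ2JJ^T/(F\cdot J)$.*

Bounds on skewness and kurtosis, such as those of Ref. [20], therefore always need information beyond the forces, the means and the covariance.

### 5.2 Rare fluctuations

We first select points at which to use (4), following the classical approximation of convex bodies by polytopes [21]. The map $\theta\mapsto\theta+\nabla\psi(\theta)/v$ sends the unit ball into the ball of radius $2$. Choose a maximal set of non-zero points $\theta_n$, $n\geq 1$, in the unit ball whose images are more than $\sqrt\varepsilon$ apart. Comparing volumes shows that there are at most $(1+4/\sqrt\varepsilon)^d\le(5/\sqrt\varepsilon)^d$ of them.

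The image of any $\theta$ in the ball lies within $\sqrt\varepsilon$ of the image of some $\theta_n$. Convexity and the inequality $x\cdot y\le|x+y|^2/4$ then give

$$\psi(\theta)-\psi(\theta_n)-(\theta-\theta_n)\cdot\nabla\psi(\theta_n)\le(\theta-\theta_n)\cdot[\nabla\psi(\theta)-\nabla\psi(\theta_n)]\le\varepsilon v/4 .$$

Let $a_n$ and $c_n$ be the parameters of (4) at $\theta_n$. Each parabola lies above the tangent plane of $\psi$ at its point of contact, so on the unit ball

$$\psi-\varepsilon v/4\le\max_n\,(q_{a_n}-c_n)\le\psi.\tag{12}$$

Evaluating (4) at $\theta=a_n/|a_n|$ also gives

$$|a_n|^2\le\psi(a_n/|a_n|)-\psi(\theta_n)+\tfrac12\theta_n\cdot\nabla\psi(\theta_n)\le3v .$$

Next we realize each parabola by a walk on a separate copy of $H$, which we call a *layer*. Take $\kappa_n=|a_n|^2/\ell^2$ and a step $y_n'$ within distance $\ell^3$ of $\ell a_n/|a_n|$. Expanding (10) bounds $|\kappa_nG_{y_n'}-q_{a_n}|$ on the unit ball by a numerical constant times $\ell^2v$. We fix the numerical factor in $\ell$ so that

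$$|\kappa_nG_{y_n'}-q_{a_n}|\le\varepsilon v/4.\tag{13}$$

For $H=\mathbb Z_{2d+1}$ this walk uses $e=1$. For (c) we take $y_n'\in Y$, which is possible because $\sum_b|y_b|<\ell^3$, and let $e$ be its class.

Fix one internal state $l_0$. For each $i\in H$, link state $i$ of layer $n$ to state $(i,l_0)$ of the modulated network. These links carry no transport. The rate for entering the layer is $\eta$, and the rate for leaving it is $c_n+\varepsilon v/4>0$. Equation (2) holds with $U$ constant on each layer. Property (c) is retained, since the links do not change the position in $H$.

At $\eta=0$ the tilted generator is block triangular. Its dominant eigenvalue is

$$\max\Big\{\psi_{\rm mod},\ \max_n\big(\kappa_nG_{y_n'}-c_n-\varepsilon v/4\big)\Big\},\tag{14}$$

where $\psi_{\rm mod}$ belongs to the modulated network. As $\delta\to0$, continuity of eigenvalues gives $\psi_{\rm mod}\to\psi_0$ uniformly on the ball. By (11) we can fix $\delta$ such that $\psi_{\rm mod}\le\psi+\varepsilon v/2$. Equations (12) and (13) then show that (14) is within $3\varepsilon v/4$ of $\psi$.

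It remains to switch on $\eta$ without losing the exact cumulants. At $\eta=0$ and $z=0$, the eigenvalue zero is simple, because every layer has a positive exit rate. Its continuation is therefore analytic in $(\eta,\mathbf u,z)$. At $\eta=0$ its Taylor coefficients in $z$ up to order $k$ have the required values, and by the Proposition their derivative in $\mathbf u$ is surjective.

The implicit function theorem gives shifts, continuous in $\eta$, that preserve these coefficients for small $\eta>0$. For such $\eta$ the network is connected, so (a) holds. For small enough $\eta$ its dominant eigenvalue differs from (14) by less than $\varepsilon v/4$ on the ball, so (b) holds.

The network has at most $|H|N$ states. The modulated part has $2d$ walk transitions per state and, on average, at most $2d$ internal ones. The layers add four transitions per state. This completes the proof of Theorem 1. ∎

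### 5.3 An explicit algorithm for the entropy production

For the entropy production ($d=1$, $F=1$), the matching of cumulants can be made explicit, and one switching rate serves all orders. Choose any cycle of the original network with affinity $A>0$. Let $L\ge3$ be the smallest integer with

$$\frac AL\coth\frac A{2L}<\frac C\sigma.\tag{15}$$

It exists because the left side decreases to $2$, whereas $C/\sigma>2$ by (3).

**Theorem 2.** *There is a rate $r>0$ with the following property. For every $M$, a uniform ring with $L$ states and affinity $A$, whose weight is redrawn at rate $r$ from a suitable distribution on $M$ positive values, reproduces the first $2M-1$ cumulants of the entropy production. This network has $ML$ states.*

*Conversely, every network whose cycle affinities are integer multiples of $A$, and which reproduces $\sigma$ and $C$, has at least $L-1$ states.*

Guéneau, Majumdar and Schehr [22] found that a randomly redrawn diffusion coefficient produces the *free* cumulants of its distribution. We use this relation in reverse. That the required distribution is positive is an instance of the superconvergence phenomenon of Bercovici and Voiculescu [23]. We include a direct proof.

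*Proof.* By (10), the ring with weight (net current) $\varphi$ has generating function $\varphi\,m(z)$, where

$$m(z)=L\,\frac{\cosh[(z+\frac12)A/L]-\cosh(A/2L)}{\sinh(A/2L)}.$$

Since $m'(0)=A\ne0$, we can write $\lambda(z)=f(m(z))$ near $z=0$, with $f(s)=f_1s+f_2s^2+\dots$ analytic. The first coefficient, $f_1=\sigma/A$, is the rescaled weight of Ref. [3]. Condition (15) says that $f_2>0$.

If the weight is redrawn at rate $r$, the generating function becomes $\Lambda(m(z))$. The eigenvector is proportional to $(r+\Lambda-\varphi s)^{-1}$, so $\Lambda(s)$ solves

$$\left\langle\frac r{r+\Lambda(s)-\varphi s}\right\rangle=1,\tag{16}$$

where the average is over $\varphi$. Put $b=\sqrt{f_2r}$, $\varphi=f_1+bx$ and $s=r\xi/b$, and define

$$K(\xi)=\frac1\xi+\frac{f(s)-f_1s}{r\xi}=\frac1\xi+\xi+O(\sqrt r).$$

For small $r$, the remainder is analytic and uniformly small on $|\xi|\le2$, and it has real coefficients. Equation (16) with $\Lambda=f$ becomes

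$$\big\langle(K(\xi)-x)^{-1}\big\rangle=\xi.\tag{17}$$

We construct a distribution of $x$ that satisfies (17). Near $\varrho=1$, the function $\operatorname{Im}K(\varrho e^{it})/\sin t$ is smooth, even in $t$, and close to $\varrho-1/\varrho$ together with its derivatives. It therefore vanishes on a closed curve $\xi(t)=\varrho(t)e^{it}$ near the unit circle.

The function $x(t)=K(\xi(t))$ is real, even, $2\pi$-periodic and $C^2$-close to $2\cos t$. Hence $x'(t)<0$ on $(0,\pi)$, and

$$d\mu=-\pi^{-1}\varrho(t)\sin t\;x'(t)\,dt,\qquad0<t<\pi,$$

defines a positive measure for $x$, supported on an interval inside $[-3,3]$. For small $\xi_0$, combining the upper and lower halves of the curve gives

$$\int\frac{d\mu}{K(\xi_0)-x}=\frac1{2\pi i}\oint\frac{\xi K'(\xi)\,d\xi}{K(\xi)-K(\xi_0)}=\xi_0 .$$

For the last step, note that $K-K(\xi_0)$ has winding number zero along the curve and one pole inside it. Its only zero inside is therefore $\xi_0$, and the integrand is regular at the origin. Letting $\xi_0\to0$ shows that $\mu$ has mass one, so (17) holds.

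Fix $r$ small enough for this construction and for $3b<f_1$, so that all weights are positive. Replace $\mu$ by its $M$-point Gauss quadrature. This is a probability distribution on the same interval with the same moments up to order $2M-1$. By (16), the $n$th Taylor coefficient of $\Lambda$ depends only on moments up to order $n$. This proves the first claim.

For the converse we use the bound of Pietzonka, Barato and Seifert [24]: $C/\sigma\ge y\coth(y/2)$, where $y$ is the smallest non-zero ratio of $|A_\alpha|$ to the length of $\alpha$ among all cycles. A driven network with $n$ states and affinities in $A\mathbb Z$ has $n\ge3$ and $y\ge A/n$. Since $y\coth(y/2)$ is strictly increasing, the integer $n+1$ satisfies (15). Thus $n\ge L-1$. ∎

As the uncertainty relation approaches saturation, $L\simeq A/\sqrt{6(C/\sigma-2)}$ diverges. The factor in part (c) of Theorem 1 therefore cannot be a universal constant.

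### 5.4 Example

For $M=2$, expanding (16) shows that the weight must have mean $f_1$, variance $rf_2$ and third central moment $r^2f_3$. Its two values are $f_1+t_\pm$, where $t_-<0<t_+$ solve

$$t^2-r(f_3/f_2)\,t-rf_2=0 .$$

They have probabilities $|t_\mp|/(t_+-t_-)$.

For the ring with side states of Section 2, Eq. (1) gives $C/\sigma>2+\sigma/\gamma$. Hence $L=3$ as soon as $\sigma/\gamma\ge(A/3)\coth(A/6)-2$. Six states then reproduce the affinity and the first three cumulants of the original $2n$ states, for every $n$.

### 5.5 Optimal size

We compare Theorem 1 with a much larger class of reductions. A *model* is any irreducible Markov jump process whose transitions carry arbitrary increments in $\mathbb R^d$. Parallel and irreversible transitions are allowed, and (2) is not required. Let $T$ be the number of transitions.

**Theorem 3.**

- *(a) Fix $F\neq0$. For almost every attainable list of cumulants up to order $k$, every model that reproduces it has $T\ge k^d/(d+1)!$.*
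- *(b) There is a constant $c_d>0$ such that, for every sufficiently small $\varepsilon$, some driven network and window have the following property. Every model that satisfies part (b) of Theorem 1 has $T\ge c_d\,\varepsilon^{-d/2}/\ln(1/\varepsilon)$.*

*Proof.* By the Corollary, the attainable lists form a non-empty open set of dimension $\binom{k+d}d-1\ge k^d/d!$. There are finitely many graphs with $T$ transitions. On each, the cumulants are smooth functions of $(d+1)T$ rates and increments. If $(d+1)T<k^d/d!$, their image has measure zero. This proves (a). Part (b) is proved in Appendix A.2. ∎

## 6. Critical remarks and conclusion

Our results concern long-time statistics. The switching rates depend on the original network and may be small. We make no claim about short times, or about the transition times between basins examined numerically in Ref. [3]. The internal states and the layers are effective states that do not correspond to particular microstates. The construction needs the cumulants of the original network as input, and part (b) also needs its generating function on the window. We have not tested it numerically.

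Two questions about the size remain open. The upper and lower bounds in $\varepsilon$ differ by a logarithm. For $d>1$, we have not optimized the factor $L^d$ that is paid for preserving cycle affinities.

In summary, fluctuating weights extend coarse-graining by cycle representatives from the mean entropy production to any finite number of joint current cumulants and, with controlled error, to large deviations. The reduced model is Markovian and thermodynamically consistent. Its size is set by the number of currents and the required accuracy, and does not grow with the original network.

## Appendix

### A.1 Slow modulation

We derive (5). The tilted generator of the modulated network is

$$\hat W_z=\bigoplus_lW_z[\delta u_l]+\delta^2Q,$$

where $Q$ acts on the internal index. Let $\Pi$ average a function of $(i,l)$ over $i$ with weights $p_i$, and let $\Pi'=1-\Pi$. The projector $\Pi$ commutes with $Q$. Since all shifts have the same stationary distribution, $\Pi W_0[u]=W_0[u]\Pi=0$.

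Let $D_n[u]$ have entries $w^i_j[u]\,(\zeta\cdot X^i_j)^n$, and write $D_n=D_n[0]$. Then

$$W_{\delta\zeta}[\delta u]=W_0[\delta u]+\delta D_1[\delta u]+\tfrac12\delta^2D_2+O(\delta^3),\qquad p^TD_1[\delta u]\mathbf 1=\zeta\cdot(J+\delta u).$$

Treat $\nu$ as a free variable and set $E=\hat W_{\delta\zeta}-\delta\,\zeta\cdot J-\delta^2\nu$. Its blocks are

$$\begin{aligned}
\Pi E\Pi&=\delta^2\big[Q+\operatorname{diag}(\zeta\cdot u_l)+\tfrac12p^TD_2\mathbf 1-\nu\big]+O(\delta^3),\\
\Pi E\Pi'&=\delta\,\Pi D_1\Pi'+O(\delta^2),\\
\Pi'E\Pi&=\delta\,\Pi'D_1\Pi+O(\delta^2),\\
\Pi'E\Pi'&=W_0[0]+O(\delta).
\end{aligned}$$

For small $\delta$ the last block is invertible on the range of $\Pi'$. The Schur complement thus has the form $\delta^2S$, where $S$ is analytic in $(\delta,\zeta,\mathbf u,\nu)$ and

$$S|_{\delta=0}=Q+\operatorname{diag}(\zeta\cdot u_l)-\nu+\Big[\tfrac12p^TD_2\mathbf 1-p^TD_1\Pi'\,W_0[0]^{-1}\,\Pi'D_1\mathbf 1\Big].$$

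The bracket is the second-order perturbation of the zero eigenvalue of the base network, which is $\frac12\zeta\cdot C_0\zeta$.

At $\zeta=0$ we have $S=Q-\nu$ for all $\delta$ and $\mathbf u$, and $\nu=0$ is a simple root of its determinant. The implicit function theorem gives an analytic root $\nu(\delta,\zeta,\mathbf u)$ of $\det S=0$ near $(0,0,\mathbf u^\circ)$, which vanishes at $\zeta=0$.

For $\delta>0$, the number $\delta\,\zeta\cdot J+\delta^2\nu$ is an eigenvalue of $\hat W_{\delta\zeta}$ that tends to zero with $\zeta$. It is therefore the dominant eigenvalue near $\zeta=0$. At $\delta=0$ the root is given by (5).

### A.2 Lower bound for large deviations

We construct many networks that must be told apart, and then count how many of them models with $T$ transitions can distinguish.

Take $|\theta_0|=R=1$. Define $\psi_*(\theta)=|\theta|^4-1$ and

$$D(a,\theta)=|a|^4+|\theta|^4-2(a\cdot\theta)^2\ \ge\ \tfrac12|a-\theta|^2|a+\theta|^2 .$$

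Then

$$\chi_a(\theta)\equiv\psi_*(\theta)-D(a,\theta)=q_{\sqrt2a}(\theta)-D(a,\theta_0)$$

is a parabola of the form (4).

Set $h^2=1280\,\varepsilon$. Let $\mathcal G$ be the set of points $a\in h\mathbb N_0^d$ with $|a|\le1/2$ and first coordinate at least $1/4$. Its size $m$ is of order $h^{-d}$. For $a\in\mathcal G$ and any other point $a'\in\mathcal G\cup\{\theta_0\}$ we have $D(a,a')\ge h^2/8$.

For a subset $\mathcal S\subset\mathcal G$, take the base network of Section 5.1 with $J=4\theta_0$, which approximates $\chi_{\theta_0}$. For every $a\in\mathcal S$, attach a layer as in Section 5.2 that approximates $q_{\sqrt2a}$ and has exit rate $D(a,\theta_0)$. For small enough steps and entry rate, the generating function of this network is within $h^2/64$ of

$$\max\{\chi_a:\ a\in\mathcal S\cup\{\theta_0\}\}$$

on $|\theta|\le2$. It lies between $-3$ and $16$ there, so convexity gives $v<20$, and hence $\varepsilon v\le h^2/64$.

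Let $t_a=\psi_*(a)-h^2/16$. Any model that approximates this network as in Theorem 1(b) then satisfies

$$\hat\psi(a)<t_a\iff a\notin\mathcal S\qquad\text{for all }a\in\mathcal G.\tag{18}$$

If $T$ transitions suffice for all these networks, models of that size must realize all $2^m$ patterns (18).

Such a model has at most $T$ states, so there are at most $T^{2T+2}$ possible graphs. Fix one. For each transition, with rate $w$ and increment $X$, introduce the $d+2$ variables

$$w,\qquad we^{-\theta_0\cdot X},\qquad e^{hX_1},\ \dots,\ e^{hX_d}.$$

For $a\in\mathcal G$, the entries of $\hat W_{a-\theta_0}$ are polynomials in these variables of degree at most $1+d/h$. By the criterion for non-singular M-matrices [25], $\hat\psi(a)<t_a$ holds exactly when all leading principal minors of $t_a-\hat W_{a-\theta_0}$ are positive. The pattern (18) is thus determined by the signs of at most $mT$ polynomials, of degree at most $T(1+d/h)$, in $(d+2)T$ variables.

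Warren's theorem [26] states that $s$ real polynomials of degree at most $\Delta$ in $n\le s$ variables have at most $(8e\Delta s/n)^n$ sign patterns, zeros included. It applies since $m\ge d+2$ for small $\varepsilon$, and it gives

$$2^m\le T^{2T+2}\,\big[8e\,mT(1+d/h)\big]^{(d+2)T}.$$

Either $T\ge m$, or taking logarithms shows that $m$ is at most a constant, depending on $d$, times $T\ln(1/h)$. Since $m$ is of order $\varepsilon^{-d/2}$, Theorem 3(b) follows in both cases. ∎
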